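\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\mob}{\mathfrak{m}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Span}{span}

\title{The Completeness Level of the Linear Programming Hierarchy\\ for Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
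\maketitle

\begin{abstract}
The largest size of a linear code of blocklength $n$ and distance $d$ is unknown, even asymptotically. Coregliano, Jeronimo and Jones extended Delsarte's linear program to a hierarchy that approximates this size at level $O(n^2)$, and later proved that level $n$ gives it exactly. They suggested that a level proportional to the dimension $k_0$ of an optimum code might be enough.

We show that the required level is controlled by the redundancy $n-k_0$, and not by the dimension.
\begin{enumerate}
\item Over every finite field, the hierarchy is exact at all levels $\ell\ge\min\{n-d+1,\ 2(n-k_0)+3\}$. For fixed $d$, this lowers the level from $n$ to $O(\log n)$.
\item The first term is the precise threshold whenever $k_0=1$, and the second is optimal up to a factor $2+o(1)$. No function of $k_0$ alone suffices.
\item For binary codes of any relative distance in $(0,1/2)$, all levels up to a constant times $n$ exceed the Gilbert--Varshamov bound by an exponential factor. So the hierarchy cannot prove that bound tight at a sublinear level.
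\end{enumerate}
The main tool for completeness is M\"obius inversion on the subspaces of the dual code. The last result uses an inclusion--exclusion expansion inside a random linear code.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A_q^\Lin(n,d)$ be the largest size of a subspace of $\F_q^n$ whose nonzero words all have Hamming weight at least $d$. We write $A_q^\Lin(n,d)=q^{k_0}$, where $k_0=k_0(n,d)$, and call a code of this size \emph{optimum}. For $q=2$ and $\delta\in(0,1/2)$, a central problem is to find the rate
\[
R_2^\Lin(\delta):=\limsup_{n\to\infty}\frac{k_0(n,\lfloor\delta n\rfloor)}{n}.
\]

The Gilbert--Varshamov (GV) bound \cite{Gil52,Var57} gives $R_2^\Lin(\delta)\ge1-h(\delta)$, where $h$ is the binary entropy function. The best upper bounds come from Delsarte's linear program (LP) \cite{Del73}. Samorodnitsky \cite{Sam01} proved that the value of this LP is exponentially larger than the GV bound. If that bound is tight, a stronger relaxation is needed to show it.

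Coregliano, Jeronimo and Jones \cite{CJJ22} introduced such a relaxation, the hierarchy $\mathrm{KrawtchoukLP}^{\F_q}_\Lin(n,d,\ell)$. We use its unsymmetrized form \cite[Section~3.1]{CJJ23}, which has the same value. The variable is a real function $f$ on $\ell\times n$ matrices over $\F_q$, and $B:=\{x\in\F_q^n: 1\le|x|<d\}$ is the set of forbidden words.
\begin{align*}
\max\quad&\sum_X f(X)\\
\text{s.t.}\quad&f(0)=1&&&&\text{(Normalization)}\\
&f(X)=0&&\text{if the row space of $X$ meets $B$}&&\text{(Distance constraints)}\\
&\widehat f(Y)\ge0&&\text{for all $Y$}&&\text{(Fourier coefficients)}\\
&f(X)\ge0&&\text{for all $X$}&&\text{(Non-negativity).}
\end{align*}
Denote its value by $v_\ell(n,d)$. Level $\ell=1$ is Delsarte's LP. If $C$ is an optimum code, the indicator of the matrices with all rows in $C$ is feasible, so $v_\ell(n,d)\ge q^{k_0\ell}$. We say that level $\ell$ is \emph{exact} if equality holds.

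The main theorem of \cite{CJJ22} states that $v_\ell(n,d)^{1/\ell}\le(1+\varepsilon)q^{k_0}$ once $\ell\ge\Omega_{\varepsilon,q}(n^2)$. The same authors then proved that every level $\ell\ge n$ is exact \cite{CJJ23}, and a dual proof of this was given in \cite{CJJLL26}. To our knowledge, no smaller level was known to suffice. The conclusion of \cite{CJJ22} proposes that exactness might hold at level $O(k_0)$.

\subsection{Our Contribution}

Our first result lowers the level of exact completeness.

\begin{theorem}[Completeness; see Theorems~\ref{thm:singleton} and~\ref{thm:redundancy}]\label{thm:A}
For every prime power $q$ and all $1\le d\le n$,
\[
v_\ell(n,d)^{1/\ell}=A_q^\Lin(n,d)\qquad\text{whenever}\qquad \ell\ge\min\{n-d+1,\ 2(n-k_0)+3\}.
\]
Moreover, $v_\ell(n,d)^{1/\ell}\le qd\cdot A_q^\Lin(n,d)$ whenever $\ell>n-\frac{q}{q-1}d$.
\end{theorem}

By the GV bound, $n-k_0=O(d\log(qn/d))$. Thus the exact level is $O(\log n)$ for fixed $q$ and $d$, and it is $o(n)$ whenever $q$ is fixed and $d=o(n)$. At the other end, for binary codes of relative distance $1/2-\varepsilon$, level $2\varepsilon n+O(1)$ already determines the rate.

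Neither term of the minimum can be lowered by much, and the $O(k_0)$ proposal is false.

\begin{theorem}[Obstructions to Completeness]\label{thm:B}\leavevmode
\begin{enumerate}
\item[(i)] If $k_0(n,d)=1$, then level $\ell$ is exact if and only if $\ell\ge n-d+1$.
\item[(ii)] For all $q$ and $k\ge1$, there are pairs $(n,d)$ with $n$ arbitrarily large and $k_0(n,d)=k$ for which no level $\ell\le n/q^{k+1}$ is exact.
\item[(iii)] Let $q=2$ and $d=3$, let $r$ be large, and let $2^{r-1}\le n\le\frac23\,2^r$. Then $n-k_0=r$, and no level $\ell\le r-2\log_2r-4$ is exact.
\end{enumerate}
\end{theorem}

These examples lie outside the range $0<\delta<1/2$ that defines the rate. In that range we extend Samorodnitsky's barrier from the first level to linearly many levels.

\begin{theorem}[Gap at Linear Levels]\label{thm:C}
Let $q=2$. For every $\delta\in(0,1/2)$ there is $c>0$ such that, for all large $n$, all $d\le\delta n$ and all $1\le\ell\le cn$,
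\[
v_\ell(n,d)^{1/\ell}\ge2^{(1-h(\delta)+c)n}.
\]
\end{theorem}

Consequently, either binary linear codes beat the GV rate at $\delta$, or the hierarchy needs level $\Theta(n)$ even to approximate $R_2^\Lin(\delta)$. We do not determine the threshold for every pair $(n,d)$. In particular, a factor $2$ remains between Theorem~\ref{thm:A} and Theorem~\ref{thm:B}(iii).

\subsection*{More on Related Work}

The earlier completeness proofs \cite{CJJ22,CJJ23,CJJLL26} use the distance constraints only to conclude that $f$ is supported on matrices of rank at most $k_0$. That information cannot give exactness at a level $k_0\le\ell<n$. Indeed, the matrices supported on $k_0$ fixed rows form a subspace of size $q^{k_0n}>q^{k_0\ell}$. Our proof of the level $2(n-k_0)+3$ borrows from \cite{CJJ23} the idea of M\"obius inversion on subspaces. We apply it to $\widehat f$ instead of $f$, and we use the forbidden words themselves. The level $n-d+1$ combines Delsarte's clique--coclique argument \cite{Del73} with the rank-metric codes of Delsarte and Gabidulin \cite{Del78,Gab85}.

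Loyfer and Linial \cite{LL23} independently introduced a related hierarchy, which we do not study. Dual solutions at constant levels that nearly match the bound of \cite{MRRW77} for balanced codes were constructed in \cite{CJJLL26}.

Level one is now well understood. The upper bounds of \cite{MRRW77} were improved in \cite{OAI26,AG26,GJL26}, the lower bound of \cite{Sam01} was improved for low rates in \cite{NS05}, and Salmon \cite{Sal26} determined the exact asymptotic rate of Delsarte's LP. These lower bounds do not pass to higher levels, where $v_\ell^{1/\ell}$ can be smaller than $v_1$. We know of no earlier exponential gap above the GV bound that is uniform in the level.

\subsection{Outline of the Paper}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:complete}, \ref{sec:obstruct} and~\ref{sec:gap} prove Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}, and can be read independently, except that Theorem~\ref{thm:B}(i) quotes Theorem~\ref{thm:singleton}. Section~\ref{sec:concl} lists open problems. One construction is deferred to Appendix~\ref{app:kernel}.

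\section{Preliminaries}\label{sec:prelim}

Fix a nontrivial additive character $\chi$ of $\F_q$. For $X,Y\in\F_q^{\ell\times n}$ put $\langle X,Y\rangle:=\sum_{i,j}X_{ij}Y_{ij}$, and let
\[
\widehat f(Y):=\sum_Xf(X)\chi(\langle X,Y\rangle).
\]
The objective of the LP is then $\widehat f(0)$, and normalization reads $\sum_Y\widehat f(Y)=q^{n\ell}$. We write $\row X$ for the row space of $X$, and $\ker Y\le\F_q^n$ for the right kernel of $Y$. For a subspace $S\le\F_q^n$, the set of matrices with all rows in $S$ is $S^\ell$. Its indicator has Fourier transform $|S|^\ell\,\one[S\le\ker Y]$. Norms of functions are taken with respect to counting measure.

\begin{fact}[Poisson summation]\label{fact:poisson}
If $\mathcal M\le\F_q^{\ell\times n}$, then $\sum_{X\in\mathcal M}f(X)=|\mathcal M^\perp|^{-1}\sum_{Y\in\mathcal M^\perp}\widehat f(Y)$.
\end{fact}

More generally, the Fourier coefficients of the restriction of $f$ to a subspace are averages of those of $f$. So restriction preserves the Fourier constraints.

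Let $\qb{a}{b}$ be the number of $b$-dimensional subspaces of $\F_q^a$, and put $\mob_a:=(-1)^aq^{\binom a2}$.

\begin{fact}[see \cite{Sta12}]\label{fact:mobius}
The M\"obius function of an interval $D\le E$ in the lattice of subspaces is $\mob_{\dim E-\dim D}$. Moreover,
\[
\sum_{j=0}^\ell\mob_{\ell-j}\qb{\ell}{j}z^j=\prod_{i=0}^{\ell-1}(z-q^i),\qquad\sum_{a=0}^\ell|\mob_a|\qb{\ell}{a}z^a=\prod_{i=0}^{\ell-1}(1+q^iz).
\]
\end{fact}

\section{Exact Completeness below Level \texorpdfstring{$n$}{n}}\label{sec:complete}

\subsection{Completeness from the Distance}

We first show that level $\ell$ can remove $\ell$ coordinates at the cost of a factor $q^{k_0\ell}$. By convention $v_\ell(0,d)=1$.

\begin{lemma}\label{lem:shorten}
Let $k_0=k_0(n,d)$ and $m=\min\{\ell,n\}$. Then $v_\ell(n,d)\le q^{k_0\ell}\,v_\ell(n-m,d)$.
\end{lemma}

\begin{proof}
Identify $\F_q^\ell$ with $\F_{q^\ell}$, so that the columns of $X$ become field elements $\xi_1,\dots,\xi_n$. Choose $\alpha_1,\dots,\alpha_m\in\F_{q^\ell}$ linearly independent over $\F_q$, and let
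\[
\mathcal M:=\Bigl\{X:\ \sum_{i=1}^m\alpha_i^{q^j}\xi_i=0\text{ for }0\le j<k_0\Bigr\}.
\]
This is an $\F_q$-subspace of codimension at most $k_0\ell$.

Suppose that $X\in\mathcal M$ and that its first $m$ columns have rank $\rho$ with $1\le\rho\le k_0$. Write $\xi_i=\sum_{s\le\rho}\beta_sR_{si}$ for $i\le m$, where $R$ is a matrix of rank $\rho$ over $\F_q$ and $\beta\ne0$. The elements $\gamma_s:=\sum_iR_{si}\alpha_i$ are linearly independent over $\F_q$, and $\sum_s\beta_s\gamma_s^{q^j}=0$ for $0\le j<\rho$. The Moore matrix $(\gamma_s^{q^j})$ is invertible, so $\beta=0$, a contradiction.

A feasible $f$ is supported on matrices of rank at most $k_0$. Hence every $X\in\mathcal M$ with $f(X)\ne0$ vanishes on the first $m$ columns. The restriction of $f$ to such matrices is feasible for blocklength $n-m$. By Fact~\ref{fact:poisson},
\[
q^{-k_0\ell}\widehat f(0)\le\sum_{X\in\mathcal M}f(X)\le v_\ell(n-m,d).\qedhere
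\]
\end{proof}

\begin{theorem}\label{thm:singleton}
Every level $\ell\ge n-d+1$ is exact. If $\ell>n-\frac q{q-1}d$, then $v_\ell(n,d)^{1/\ell}\le qd\cdot q^{k_0}$.
\end{theorem}

\begin{proof}
Put $n'=n-\min\{\ell,n\}$. In the first case $n'<d$, so all nonzero words of length $n'$ are forbidden and $v_\ell(n',d)=1$. Lemma~\ref{lem:shorten} gives exactness.

In the second case $qd-(q-1)n'\ge1$, and we use the Plotkin bound. If $f$ is feasible at level one for blocklength $n'$, then
\[
0\le\sum_{|y|=1}\widehat f(y)=\sum_xf(x)\bigl((q-1)n'-q|x|\bigr)\le qd-\bigl(qd-(q-1)n'\bigr)\sum_xf(x).
\]
Hence $v_1(n',d)\le qd$. We also have $v_\ell\le v_1v_{\ell-1}$, as in \cite{CJJ22}. To see this, sum a feasible $f$ over its last $\ell-1$ rows. The result is a multiple of a level-one solution, and its value at $0$ is at most $v_{\ell-1}$. So $v_\ell(n',d)\le(qd)^\ell$, and Lemma~\ref{lem:shorten} finishes the proof.
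\end{proof}

\subsection{Completeness from the Redundancy}

The idea is to regard $\widehat f$ as coming from a signed distribution $\mu$ on dual codes. A true dual code has dimension at least $r:=n-k_0$. We show that the mass of $\mu$ in smaller dimensions is controlled by its mass in the top dimension $\ell$, which is non-negative and carries a very large weight.

Let $f$ be feasible. Averaging $f$ over left multiplication by $\mathrm{GL}_\ell(\F_q)$ preserves feasibility and value. We may therefore assume that $\widehat f(Y)=g(\row Y)$, where $g\ge0$ is a function on the poset $\mathcal L$ of subspaces of $\F_q^n$ of dimension at most $\ell$. Define $\mu$ on $\mathcal L$ by
\begin{equation}\label{eq:mu}
\mu(D):=\sum_{D\le E\in\mathcal L}\mob_{\dim E-\dim D}\,g(E),\qquad\text{so that}\qquad g(D)=\sum_{D\le E\in\mathcal L}\mu(E).
\end{equation}

\begin{lemma}\label{lem:top}
Let $x\in B$, let $D\in\mathcal L$ satisfy $D\le x^\perp$, and put $a=\ell-\dim D$. Then
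\[
\mu(D)=\mob_a\,q^a\sum_{\substack{D\le E\le x^\perp\\ \dim E=\ell}}g(E).
\]
\end{lemma}

\begin{proof}
Let $D'\le x^\perp$ have dimension less than $\ell$, and choose $Y'\in\F_q^{(\ell-1)\times n}$ with row space $D'$. Write $(y;Y')$ for the matrix with first row $y$ followed by $Y'$. Since $f$ vanishes on all matrices with first row $x$,
\[
\sum_{y\in\F_q^n}\widehat f(y;Y')\chi(-x\cdot y)=q^n\sum_{X'}f(x;X')\chi(\langle X',Y'\rangle)=0.
\]
By \eqref{eq:mu}, the left-hand side equals
\[
\sum_{D'\le E\in\mathcal L}\mu(E)\sum_{y\in E}\chi(-x\cdot y)=\sum_{\substack{D'\le E\le x^\perp\\ E\in\mathcal L}}\mu(E)|E|.
\]
So the last sum is $0$ when $\dim D'<\ell$. When $\dim D'=\ell$, it is $q^\ell g(D')$. M\"obius inversion on $\{E\in\mathcal L:E\le x^\perp\}$ now expresses $\mu(D)|D|$ as $\mob_aq^\ell$ times the sum in the statement.
\end{proof}

\begin{theorem}\label{thm:redundancy}
Every level $\ell\ge2(n-k_0)+3$ is exact.
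\end{theorem}

\begin{proof}
Put
\[
N_i:=\sum_{\dim D=i}g(D)\ge0,\qquad\mu_j:=\sum_{\dim D=j}\mu(D),\qquad\omega_j:=q^{j\ell}-q^{r\ell}.
\]
By \eqref{eq:mu}, we have $\widehat f(0)=\sum_j\mu_j$ and $q^{n\ell}=\sum_Y\widehat f(Y)=\sum_j\mu_jq^{j\ell}$. It therefore suffices to prove that
\[
\Delta:=q^{n\ell}-q^{r\ell}\widehat f(0)=\sum_{j=0}^\ell\omega_j\mu_j
\]
is non-negative. The term $j=r$ vanishes.

\medskip\noindent\emph{Dimensions above $r$.}
Since $\mu_j=\sum_{i=j}^\ell\mob_{i-j}\qb ijN_i$, we have
\[
\sum_{j>r}\omega_j\mu_j=\sum_{i=r+1}^\ell c_iN_i,\qquad c_i:=\sum_{j=r+1}^i\mob_{i-j}\qb ij\omega_j.
\]
The terms of $c_i$ alternate in sign, and the term $j=i$ is positive. The absolute ratio of term $j-1$ to term $j$ is
\[
q^{i-j}\cdot\frac{q^j-1}{q^{i-j+1}-1}\cdot\frac{\omega_{j-1}}{\omega_j}\le(q^j-1)q^{-\ell}<1.
\]
Thus every $c_i$ is non-negative, and $\sum_{j>r}\omega_j\mu_j\ge c_\ell N_\ell$. Fact~\ref{fact:mobius} with $z=q^\ell$ and $z=1$ gives
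\[
c_\ell=\prod_{i=0}^{\ell-1}(q^\ell-q^i)-\sum_{j<r}\mob_{\ell-j}\qb\ell j\omega_j.
\]

\medskip\noindent\emph{Dimensions below $r$.}
If $\dim D=j<r$, then $\dim D^\perp>k_0$. So $D^\perp$ contains a word of $B$, and Lemma~\ref{lem:top} applies to $D$. Each $\ell$-dimensional space contains $\qb\ell j$ such subspaces $D$. Summing over $D$ gives
\[
\mu_j=\mob_{\ell-j}\,q^{\ell-j}\qb\ell jN'_j\qquad\text{for some }0\le N_j'\le N_\ell.
\]

\medskip\noindent\emph{Comparison.}
For $j<r$ we have $|\omega_j|\le q^{r\ell}$ and $|q^{\ell-j}N'_j-N_\ell|\le q^{\ell-j}N_\ell$. Using Fact~\ref{fact:mobius} with $z=q$, we obtain
\begin{align*}
\Delta&\ge N_\ell\prod_{i=0}^{\ell-1}(q^\ell-q^i)+\sum_{j<r}\omega_j\mob_{\ell-j}\qb\ell j\bigl(q^{\ell-j}N_j'-N_\ell\bigr)\\
&\ge N_\ell\Bigl(q^{\binom\ell2}\prod_{i=1}^\ell(q^i-1)-q^{r\ell}\prod_{i=1}^\ell(q^i+1)\Bigr).
\end{align*}
The hypothesis $\ell\ge2r+3$ gives $\binom\ell2-r\ell\ge\ell$. Also $\ell\ge3$, so
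\[
\prod_{i=1}^\ell\frac{q^i+1}{q^i-1}\le3\cdot\frac53\cdot\frac97\cdot2^{\ell-3}<q^\ell.
\]
Hence $\Delta\ge0$.
\end{proof}

\begin{remark}
This proof uses neither the constraint $f\ge0$ nor the shape of $B$. It holds for every set $B$ of nonzero words, with $k_0$ the largest dimension of a subspace avoiding $B$.
\end{remark}

\section{Obstructions to Exact Completeness}\label{sec:obstruct}

Signed combinations of codes appear in \cite{CJJ23}, where the polytope is shown not to be integral. Below the completeness level, such a combination can beat every code.

\begin{lemma}\label{lem:obstruct}
Let $S$ be a proper subspace of an optimum code. Suppose that every subspace $U\ge S$ of codimension at most $\ell$ in $\F_q^n$ contains an optimum code. Then level $\ell$ is not exact.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of optimum codes, let $\theta=1/|\mathcal C|$, and put
\[
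f:=(1+\theta)\,\theta\sum_{C\in\mathcal C}\one_{C^\ell}-\theta\,\one_{S^\ell}.
\]
Then $f(0)=1$ and the distance constraints hold. We have $f\ge0$ because $S$ lies in some $C\in\mathcal C$. Next,
\[
\widehat f(Y)=(1+\theta)\,\theta\,q^{k_0\ell}\,\bigl|\{C\in\mathcal C:C\le\ker Y\}\bigr|-\theta|S|^\ell\,\one[S\le\ker Y].
\]
If $S\le\ker Y$, the hypothesis makes the count at least $1$. So $\widehat f\ge0$. The value of $f$ is $(1+\theta)q^{k_0\ell}-\theta|S|^\ell>q^{k_0\ell}$.
\end{proof}

\begin{corollary}\label{cor:slack}
If $k_0(n-\ell,d)=k_0(n,d)\ge1$, then level $\ell$ is not exact.
\end{corollary}

\begin{proof}
Take $S=0$. A subspace $U$ of codimension at most $\ell$ projects onto $\F_q^I$ for some set $I$ of $n-\ell$ coordinates. Lift an optimum code in $\F_q^I$ linearly to $U$. Lifting does not decrease weights, so the result is an optimum code inside $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
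(i) If $\ell\le n-d$, then $k_0(n-\ell,d)=1$ and Corollary~\ref{cor:slack} applies. The converse is Theorem~\ref{thm:singleton}.

\medskip
(ii) Let $t\ge1$, and put $d=tq^k$ and $n=t\,\frac{q^{k+1}-1}{q-1}-1$. A code of dimension $k+1$ and distance $d$ would satisfy $(q^{k+1}-1)d\le(q^{k+1}-q^k)n$, by summing the weights of its words. This inequality fails, so $k_0(n,d)\le k$. On the other hand, repeating the simplex code of dimension $k$ exactly $tq$ times gives distance $d$ and blocklength $n-t+1$. So Corollary~\ref{cor:slack} applies to every $\ell<t$. Finally, $t>n/q^{k+1}$.

\medskip
(iii) A binary code has distance at least $3$ exactly when the columns of its parity-check matrix are distinct and nonzero. Since $2^{r-1}\le n<2^r$, we get $n-k_0=r$. Put $s=r-\ell$, so that $2^s\ge16r^2$.

Form a random subset of $\F_2^{r+1}$ as follows. Independently for each nonzero $u\in\F_2^r$, include $(u,0)$ with probability $3/8$, include $(u,1)$ with probability $3/8$, and otherwise include neither. Consider an affine subspace of dimension $s+1$. The number of chosen points in it is a sum of at most $2^{s+1}$ independent indicators, with mean at most $\frac34\,2^s$. By Hoeffding's inequality, it is at least $2^s$ with probability at most $\exp(-2^s/16)\le e^{-r^2}$. There are at most $2^{(r+1)^2}$ such affine subspaces. So, with probability $1-o(1)$, each of them contains fewer than $2^s$ chosen points, and at least $\frac23\,2^r$ points are chosen.

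Let $H$ be a matrix whose columns are $n$ of these points, and let $S=\ker H$. The kernel of the first $r$ rows of $H$ is an optimum code containing $S$. A hyperplane of $\F_2^{r+1}$ is a union of $2^{\ell-1}$ affine subspaces of dimension $s+1$, so it contains fewer than $2^{r-1}\le n$ columns. Hence $H$ has rank $r+1$, and $S$ is a proper subspace of that code.

Every $U\ge S$ of codimension at most $\ell$ contains $\ker(PH)$ for some surjective linear map $P\colon\F_2^{r+1}\to\F_2^\ell$. Each vector occurs fewer than $2^s$ times as a column of $PH$. We can therefore append $s$ rows to $PH$ that give equal columns distinct nonzero labels in $\F_2^s$. The new matrix has $r$ rows and distinct nonzero columns, so its kernel is an optimum code inside $U$. Lemma~\ref{lem:obstruct} completes the proof.
\end{proof}

\begin{remark}
The completeness theorem of \cite{CJJ22} also covers arbitrary sets of allowed weights. In that generality, even approximate completeness needs a linear level. Let the allowed nonzero words be $W=\{x\in\F_2^n:|x|\equiv2\bmod4\}$. A code of dimension at least $3$ has total weight divisible by $4$ and an odd number of nonzero words, so $k_0\le2$. The identity $4\cdot\one_W(x)=1+(-1)^{|x|}-i^{|x|}-(-i)^{|x|}$ gives $\widehat{\one_W}\ge-2^{n/2-1}$ and $|W|\ge2^{n-2}-2^{n/2-1}$. Thus $\one_{\{0\}}+2^{1-n/2}\one_W$ is feasible at level one, with value at least $2^{n/2-1}$. Padding with zero rows shows that $v_\ell^{1/\ell}\ge8\ge2\cdot2^{k_0}$ for all $\ell\le(n-2)/6$.
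\end{remark}

\section{A Gap above the Gilbert--Varshamov Bound}\label{sec:gap}

In this section $q=2$ and $\chi_y(x):=(-1)^{x\cdot y}$. Our solutions are weighted products $\prod_{x\in\row X}(1+\varphi(x))$, where $\varphi=-1$ on $B$. This is the form of the Kirkwood superposition approximation in statistical mechanics, and we expand it as in a Mayer series.

Two things are needed. First, the Fourier coefficients of $\varphi$ must be exponentially smaller than $|B|$; this is the gain over the GV bound. Second, the support of $\varphi$ must have few linear dependencies, so that the gain survives in every term of the expansion. We obtain the second property by restricting to a random code of rate slightly above the GV rate.

\subsection{Feasible Solutions from Sparse Functions}

\begin{definition}
A set of vectors is \emph{$(\ell,\varepsilon)$-sparse} if each subset $A$ with $\rk A\le\ell$ satisfies $\rk A\ge(1-\varepsilon)|A|$.
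\end{definition}

\begin{proposition}\label{prop:expansion}
Let $C\le\F_2^n$, let $0<\varepsilon\le1/2$ and let $\lambda\ge1$. Suppose that $\varphi\colon C\to[-1,1]$ equals $-1$ on $B\cap C$, has $(\ell,\varepsilon)$-sparse support, and satisfies $\bigl|\sum_{x\in C}\varphi(x)\chi_y(x)\bigr|\le\lambda$ for all $y$. If
\[
M:=2^{-4\ell-6}\,|C|\,\lambda^{-1-2\varepsilon}\ge2^{\ell+1},
\]
then $v_\ell(n,d)\ge M^\ell/2$.
\end{proposition}

\begin{proof}
Define $f$ on $C^\ell$ by
\[
f(X):=\Bigl(\frac M{|C|}\Bigr)^{\rk X}\prod_{0\ne x\in\row X}(1+\varphi(x)),
\]
and extend it by zero. All constraints other than the Fourier constraints are clear. Every character restricts to a character of $C^\ell$, so we may identify $C$ with $\F_2^{\dim C}$ and take Fourier transforms there. Put
\[
\theta:=2^{3\ell+2}\lambda^{1+2\varepsilon}/|C|=2^{-\ell-4}/M\le1/4.
\]

\medskip\noindent\emph{Matrices of full rank.}
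For $0\le j\le\ell$ and $X\in C^j$, let
\[
F_j(X):=\one[\rk X=j]\prod_{0\ne a\in\F_2^j}(1+\varphi(aX)).
\]
We claim that
\begin{equation}\label{eq:Fj}
\widehat{F_j}(0)\ge\tfrac12|C|^j,\qquad|\widehat{F_j}(Y)|\le2|C|^j\theta^{\rk Y}\quad\text{for }Y\ne0.
\end{equation}
Expand the product as a sum over sets $A\subseteq\F_2^j\setminus\{0\}$. When $X$ has full rank, sparsity shows that only sets with $\rk A\ge(1-\varepsilon)|A|$ contribute. We keep only those sets. By M\"obius inversion, $\one[\rk X=j]=\sum_{K\le\F_2^j}\mob_{\dim K}\one[KX=0]$. Hence
\[
\widehat{F_j}(Y)=\sum_{K,A}\mob_{\dim K}\,I(K,A),\qquad I(K,A):=\sum_{X:\,KX=0}(-1)^{\langle X,Y\rangle}\prod_{a\in A}\varphi(aX).
\]

Let $w=\dim(K+\Span A)$. Choose a basis of $\F_2^j$ consisting of a basis of $K$, some elements of $A$, and $j-w$ further vectors. Use the words $bX$, for $b$ in this basis, as the summation variables. The last $j-w$ variables occur only in the character. Summing over them gives $0$ if $\rk Y>w$, and otherwise a factor of at most $|C|^{j-w}$.

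For each $a\in A$ outside the basis, substitute $\varphi(aX)=\E_z\widehat\varphi(z)\chi_z(aX)$. This costs a factor of at most $\lambda$. The remaining sum is then a product of Fourier coefficients of $\varphi$, one for each element of $A$ in the basis. Therefore
\[
|I(K,A)|\le|C|^{j-w}\lambda^{|A|}\,\one[\rk Y\le w].
\]

We have $\dim K\le w$ and $|A|\le w/(1-\varepsilon)\le(1+2\varepsilon)w$. Also $|\mob_i|\qb ji\le2^{\ell i}$, and there are at most $2^{\ell i}$ sets $A$ of size $i$. So the pairs $(K,A)$ with a given $w\ge1$ contribute at most
\[
|C|^{j-w}\cdot2\cdot2^{\ell w}\cdot2\,(2^\ell\lambda)^{(1+2\varepsilon)w}\le|C|^j\theta^w
\]
in absolute value. The only pair with $w=0$ contributes $|C|^j\one[Y=0]$. Summing over $w\ge\rk Y$ proves \eqref{eq:Fj}.

\medskip\noindent\emph{Combining the ranks.}
For each $T\le\F_2^\ell$, fix a matrix $P_T$ whose columns are a basis of $T$. The matrices in $C^\ell$ with column space $T$ are exactly the products $P_TX'$ with $X'\in C^{\dim T}$ of full rank. Thus
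\[
\widehat f(Y)=\sum_{T\le\F_2^\ell}\Bigl(\frac M{|C|}\Bigr)^{\dim T}\widehat{F_{\dim T}}(P_T^\top Y).
\]
Let $N\le\F_2^\ell$ be the left kernel of $Y$. By \eqref{eq:Fj}, the terms with $T\le N$ are non-negative, and the term $T=N$ is at least $\frac12M^{\dim N}$.

For any other $T$, let $p\ge0$ and $i\ge1$ be the codimensions of $T\cap N$ in $N$ and in $T$, respectively. Then $\rk(P_T^\top Y)=i$ and $\dim T=\dim N-p+i$. At most $2^{\ell(p+i)}$ subspaces $T$ have given $p$ and $i$. So these terms total at most
\[
2M^{\dim N}\sum_{p\ge0}\Bigl(\frac{2^\ell}M\Bigr)^p\sum_{i\ge1}(2^\ell M\theta)^i\le2M^{\dim N}\cdot2\cdot\frac1{15}<\frac12M^{\dim N}
\]
in absolute value. Hence $\widehat f\ge0$. For $Y=0$ all terms are non-negative and $N=\F_2^\ell$, so $\widehat f(0)\ge M^\ell/2$.
\end{proof}

\subsection{Restriction to a Random Code}

Fix $\delta\in(0,1/2)$ and put $\delta_1:=(\delta+1/2)/2$. We start from the following function on the whole cube, constructed in Appendix~\ref{app:kernel}.

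\begin{lemma}\label{lem:kernel}
There is $\gamma=\gamma(\delta)>0$ such that, for every $0<\eta\le\delta_1-\delta$ and all large $n$, some $\varphi\colon\F_2^n\to[-1,1]$ satisfies:
\begin{enumerate}
\item[(i)] $\varphi(x)=-1$ if $1\le|x|\le\delta n$;
\item[(ii)] $\varphi(x)=0$ if $x=0$ or $|x|>(\delta+\eta)n$;
\item[(iii)] $\|\widehat\varphi\|_\infty\le2^{(h(\delta)-\gamma\eta)n}$.
\end{enumerate}
\end{lemma}

Let $C$ be the kernel of a uniformly random $m\times n$ binary matrix. We first show that restriction to $C$ keeps all Fourier coefficients small. The proof uses a potential that squares in expectation, an idea from \cite{GHSZ02} that was applied to linear hashing in \cite{JKZ25}.

\begin{lemma}\label{lem:spectrum}
Let $\varphi\colon\F_2^n\to\mathbb R$ be nonzero with $\varphi(0)=0$, and let
\[
\lambda_0:=\max\{2^{-m}\|\widehat\varphi\|_\infty,\ 2^{-m/2}\|\varphi\|_2\}.
\]
For $n\ge8$, with probability at least $3/4$, every $y$ satisfies $\bigl|\sum_{x\in C}\varphi(x)\chi_y(x)\bigr|\le2n\lambda_0$.
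\end{lemma}

\begin{proof}
Let $z_1,\dots,z_m$ be the rows of the matrix. Put $G_0:=2^{-m}\widehat\varphi$ and $G_j(y):=G_{j-1}(y)+G_{j-1}(y+z_j)$. Then $G_m(y)=\sum_{x\in C}\varphi(x)\chi_y(x)$. Each $G_j$ has mean zero, because $\varphi(0)=0$. So
\[
\Phi_j:=\E_y\exp(G_j(y)/\lambda_0)\ge1.
\]
Using $e^t\le1+t+t^2$ for $|t|\le1$ and Parseval's identity, we get $\Phi_0\le1+2^{-m}$.

For uniform $y$ and $z_j$, the points $y$ and $y+z_j$ are independent. Hence $\E_{z_j}\Phi_j=\Phi_{j-1}^2$. By Jensen's inequality, $\E\ln\Phi_m\le2^m\ln\Phi_0\le1$. By Markov's inequality, $\ln\Phi_m\le8$ with probability at least $7/8$. In that case $G_m(y)\le\lambda_0(n\ln2+8)\le2n\lambda_0$ for every $y$. Apply the same argument to $-\varphi$.
\end{proof}

For sparsity we need the following form of Edmonds' base packing theorem. An \emph{information set} of a linear code is a set of coordinates on which the code projects bijectively.

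\begin{fact}[\cite{Edm65}]\label{fact:edmonds}
If every $j$-dimensional subcode of a linear code has support of size at least $3j$, for all $j$, then the code has three pairwise disjoint information sets.
\end{fact}

\begin{lemma}\label{lem:sparse}
There is $\sigma=\sigma(\delta)>0$ with the following property. Let $\delta\le\delta'\le\delta_1$, let $0<\varepsilon\le1/6$, let $\ell\le\sigma n/4$, and let $m\ge(h(\delta')-\varepsilon\sigma/4)n$. Then, with probability $1-o(1)$, the nonzero words of $C$ of weight at most $\delta'n$ form an $(\ell,\varepsilon)$-sparse set.
\end{lemma}

\begin{proof}
Suppose that sparsity fails, and let $A$ be an inclusion-minimal violating set. Write $\rho=\rk A\le\ell$ and $s=|A|-\rho$, so that $s>\varepsilon\rho$. The linear dependencies of $A$ form an $s$-dimensional code $Z\le\F_2^A$.

We check the hypothesis of Fact~\ref{fact:edmonds} for $Z$. For $j=1$ it holds because the elements of $A$ are distinct and nonzero. For $j\ge2$, delete one element from the support of a $j$-dimensional subcode. The result is a proper subset of $A$ with at least $j-1$ independent dependencies. By minimality, its size is at least $(j-1)/\varepsilon\ge3j$.

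So $Z$ has disjoint information sets $I_1,I_2,I_3$. The set $A\setminus I_1$ is a basis of $\Span A$. In this basis, $A$ becomes a \emph{pattern}: the unit vectors of $\F_2^\rho$ together with $s$ further vectors. There are at most $2^{\rho s}$ patterns. Fix one. We count the matrices $X\in\F_2^{\rho\times n}$ with $|aX|\le\delta'n$ for all $a$ in the pattern.

For $0<t<1$, put $\Lambda(t):=(1+t)^{1-\delta'}(1-t)^{\delta'}$. Then
\[
\one[\,|x|\le\delta'n\,]\le\Lambda(t)^{-n}\prod_{i=1}^n\bigl(1+t(-1)^{x_i}\bigr).
\]
For the unit vectors, apply this with parameter $b:=1-2\delta'$, for which $\Lambda(b)=2^{1-h(\delta')}$. For the vectors in $I_1$, apply it with a parameter $t$ chosen below. Summing over $X$ column by column bounds the count by
\[
2^{h(\delta')n\rho}\,\Lambda(t)^{-sn}\Bigl(\sum_{z\in Z}t^{|z\cap I_1|}\,b^{|z\setminus I_1|}\Bigr)^n,
\]
where dependencies are identified with their supports.

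Put $u=tb^2$, and write $t=u^{\alpha_1}$ and $b=u^{\alpha_2}=u^{\alpha_3}$. The $\alpha_i$ are positive and sum to $1$. Since each $I_i$ is an information set, H\"older's inequality gives
\[
\sum_{z\in Z}t^{|z\cap I_1|}b^{|z\setminus I_1|}\le\sum_{z\in Z}\prod_{i=1}^3u^{\alpha_i|z\cap I_i|}\le\prod_{i=1}^3\Bigl(\sum_{z\in Z}u^{|z\cap I_i|}\Bigr)^{\alpha_i}=(1+tb^2)^s.
\]
Now $\ln(1+tb^2)-\ln\Lambda(t)=-tb(1-b)+O(t^2)$. So we can choose $t$ and $\sigma>0$, depending only on $\delta$, such that $(1+tb^2)/\Lambda(t)\le2^{-\sigma}$ for all $\delta'\in[\delta,\delta_1]$. The count is then at most $2^{h(\delta')n\rho-\sigma sn}$.

A matrix of rank $\rho$ has all its rows in $C$ with probability $2^{-m\rho}$. By a union bound, sparsity fails with probability at most
\[
\sum_{\rho=1}^{\ell}\ \sum_{s>\varepsilon\rho}2^{\rho s}\,2^{\varepsilon\sigma n\rho/4}\,2^{-\sigma sn}\le\ell\sum_{s\ge1}2^{-\sigma sn/2}=o(1).\qedhere
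\]
\end{proof}

\subsection{Choice of Parameters}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\gamma$ and $\sigma$ be given by Lemmas~\ref{lem:kernel} and~\ref{lem:sparse}. Put $L:=h'(\delta)+\gamma$ and $\varepsilon:=\min\{1/6,\ \gamma/(4L)\}$. Choose $\eta>0$ so small that
\[
\eta\le\delta_1-\delta,\qquad3L\eta\le\varepsilon\sigma/4,\qquad(L+\gamma)\eta<h(\delta).
\]
Set $c:=\min\{\gamma\eta/12,\ \sigma/4\}$, $\delta':=\delta+\eta$ and $m:=\lfloor(h(\delta)-(L+\gamma)\eta)n\rfloor$. Take $\varphi$ from Lemma~\ref{lem:kernel}. It equals $-1$ on $B$, since $d\le\delta n$.

By concavity, $h(\delta')\le h(\delta)+h'(\delta)\eta$, and so $h(\delta')n-m\le2L\eta n+1$. Thus Lemma~\ref{lem:sparse} applies for large $n$. Since $\|\varphi\|_2^2\le2^{h(\delta')n}$, Lemma~\ref{lem:spectrum} applies with $\lambda_0\le2\cdot2^{L\eta n}$. Some code $C$ satisfies both conclusions.

We apply Proposition~\ref{prop:expansion} to the restriction of $\varphi$ to $C$, with $\lambda=4n\,2^{L\eta n}$. As $|C|\ge2^{n-m}$ and $\ell\le cn$,
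\begin{align*}
\frac1n\log_2M&\ge1-h(\delta)+(L+\gamma)\eta-(1+2\varepsilon)L\eta-4c-o(1)\\
&\ge1-h(\delta)+\frac{\gamma\eta}2-4c-o(1)\ \ge\ 1-h(\delta)+2c-o(1).
\end{align*}
In particular $M\ge2^{\ell+1}$ for large $n$. Hence $v_\ell(n,d)^{1/\ell}\ge M/2\ge2^{(1-h(\delta)+c)n}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The Krawtchouk hierarchy is exact at a level proportional to the redundancy of an optimum code. This is the best possible order in the worst case, and the dimension alone gives no bound. At constant relative distance, a linear level is necessary unless binary linear codes beat the GV rate.

The most immediate question is the constant. Is level $(1+o(1))(n-k_0)$ always exact? The factor $2$ in our proof comes from bounding the M\"obius sum over small subspaces by absolute values. Lemma~\ref{lem:obstruct} cannot show that this factor is needed, because its hypothesis fails once $\ell$ exceeds the codimension of $S$, and the weakest choice of $S$ has codimension $n-k_0+1$.

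Theorem~\ref{thm:B} concerns exact equality. For minimum-distance codes, it remains open whether level $O(k_0)$ always gives $v_\ell(n,d)^{1/\ell}<q^{k_0+1}$, which would determine $k_0$ by rounding.

Finally, the constant in Theorem~\ref{thm:C} is small. We do not know whether some fixed level improves on the rate of Delsarte's LP found in \cite{Sal26}, or whether all fixed levels share that rate.

\begin{thebibliography}{CJJLL26}

\bibitem[AG26]{AG26} O.~Alrabiah and V.~Guruswami. Binary code rate bounds via classical--quantum channels. arXiv:2608.09347, 2026.

\bibitem[CJJ22]{CJJ22} L.~N. Coregliano, F.~G. Jeronimo and C.~Jones. A complete linear programming hierarchy for linear codes. ITCS 2022. arXiv:2112.09221.

\bibitem[CJJ23]{CJJ23} L.~N. Coregliano, F.~G. Jeronimo and C.~Jones. Exact completeness of LP hierarchies for linear codes. ITCS 2023. arXiv:2211.01248.

\bibitem[CJJLL26]{CJJLL26} L.~N. Coregliano, F.~G. Jeronimo, C.~Jones, N.~Linial and E.~Loyfer. Higher-order Delsarte dual LPs: lifting, constructions and completeness. ITCS 2026. arXiv:2501.04854.

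\bibitem[Del73]{Del73} P.~Delsarte. An algebraic approach to the association schemes of coding theory. \emph{Philips Res. Rep. Suppl.} 10, 1973.

\bibitem[Del78]{Del78} P.~Delsarte. Bilinear forms over a finite field, with applications to coding theory. \emph{J. Combin. Theory Ser. A} 25, 1978.

\bibitem[Edm65]{Edm65} J.~Edmonds. Lehman's switching game and a theorem of Tutte and Nash-Williams. \emph{J. Res. Nat. Bur. Standards} 69B, 1965.

\bibitem[Gab85]{Gab85} E.~M. Gabidulin. Theory of codes with maximum rank distance. \emph{Probl. Inf. Transm.} 21, 1985.

\bibitem[GHSZ02]{GHSZ02} V.~Guruswami, J.~H{\aa}stad, M.~Sudan and D.~Zuckerman. Combinatorial bounds for list decoding. \emph{IEEE Trans. Inform. Theory} 48, 2002.

\bibitem[Gil52]{Gil52} E.~N. Gilbert. A comparison of signalling alphabets. \emph{Bell System Tech. J.} 31, 1952.

\bibitem[GJL26]{GJL26} W.~Gay, F.~G. Jeronimo and L.~Liu. The honeycomb framework for code bounds. arXiv:2608.20287, 2026.

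\bibitem[JKZ25]{JKZ25} M.~Jaber, V.~M. Kumar and D.~Zuckerman. Linear hashing is optimal. arXiv:2505.14061, 2025.

\bibitem[LL23]{LL23} E.~Loyfer and N.~Linial. New LP-based upper bounds in the rate-vs.-distance problem for binary linear codes. \emph{IEEE Trans. Inform. Theory} 69, 2023.

\bibitem[MRRW77]{MRRW77} R.~J. McEliece, E.~R. Rodemich, H.~Rumsey and L.~R. Welch. New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities. \emph{IEEE Trans. Inform. Theory} 23, 1977.

\bibitem[NS05]{NS05} M.~Navon and A.~Samorodnitsky. On Delsarte's linear programming bounds for binary codes. FOCS 2005.

\bibitem[OAI26]{OAI26} OpenAI. \emph{Ten Advances in Mathematics and Theoretical Computer Science}, Chapter~2, 2026.

\bibitem[Sal26]{Sal26} A.~Salmon. The rate of the Delsarte bound for binary codes and spheres. arXiv:2610.21263, 2026.

\bibitem[Sam01]{Sam01} A.~Samorodnitsky. On the optimum of Delsarte's linear program. \emph{J. Combin. Theory Ser. A} 96, 2001.

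\bibitem[Sta12]{Sta12} R.~P. Stanley. \emph{Enumerative Combinatorics}, Volume~1, second edition. Cambridge University Press, 2012.

\bibitem[Var57]{Var57} R.~R. Varshamov. Estimate of the number of signals in error correcting codes. \emph{Dokl. Akad. Nauk SSSR} 117, 1957.

\end{thebibliography}

\appendix

\section{Deferred Proof of Lemma~\ref{lem:kernel}}\label{app:kernel}

Let $\Omega:=\{x:|x|\le\delta n\}$, so that $|\Omega|\le2^{h(\delta)n}$. We cancel the large Fourier coefficients of $-\one_\Omega$ by adding a function that lives almost entirely just outside $\Omega$. Let $W$ be the random walk operator of the cube. It multiplies the Fourier coefficient at $y$ by $\xi(y):=1-2|y|/n$.

\medskip\noindent\emph{A spectral bound.}
We recall a standard estimate. Put $w_1:=\sqrt{\delta_1/(1-\delta_1)}$ and $\kappa:=2\sqrt{\delta_1(1-\delta_1)}<1$. For an edge $xx'$ with $|x'|=|x|+1$, we have $2|u(x)u(x')|\le w_1u(x)^2+w_1^{-1}u(x')^2$. So every $u$ supported on weights at most $\delta_1n$ satisfies
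\[
|\langle u,Wu\rangle|\le\frac1n\sum_xu(x)^2\bigl(w_1(n-|x|)+w_1^{-1}|x|\bigr)\le\kappa\|u\|_2^2.
\]
Let $N:=\lfloor\eta n/2\rfloor$. For $j\le2N$, the function $W^j\one_\Omega$ is supported on weights at most $(\delta+\eta)n\le\delta_1n$. Therefore $\|W^j\one_\Omega\|_2\le\kappa^j|\Omega|^{1/2}$.

\medskip\noindent\emph{The construction.}
Choose $\tau\in(0,1/2)$, depending only on $\delta$, with $2^{h(\tau)}\kappa^{2(1-\tau)}\le\kappa$. Put
\[
Q(z):=\sum_{0\le i<\tau N}\binom Ni(1-z)^iz^{N-i},\qquad u:=Q(W^2)\one_\Omega.
\]
The operator $I-W^2$ has norm at most $1$, so
\[
\|u\|_2\le2^{h(\tau)N}\kappa^{2(1-\tau)N}|\Omega|^{1/2}\le\kappa^N|\Omega|^{1/2}.
\]
Define
\[
\varphi:=(u-\one_\Omega)-u\one_\Omega+\one_{\{0\}}.
\]
Thus $\varphi(0)=0$, $\varphi=-1$ on $\Omega\setminus\{0\}$, and $\varphi=u$ outside $\Omega$. This gives (i) and (ii).

The function $u$ depends only on the weight. For $\delta n<|x|\le\delta_1n$ we have $\binom n{|x|}\ge|\Omega|/(n+1)$. Hence $|u(x)|\le\kappa^N\sqrt{n+1}\le1$ for large $n$, and $\varphi$ takes values in $[-1,1]$.

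\medskip\noindent\emph{The Fourier bound.}
By Cauchy--Schwarz, $\|u\one_\Omega\|_1\le\kappa^N|\Omega|$. The Fourier coefficient of $u-\one_\Omega$ at $y$ is $-(1-Q(\xi(y)^2))\,\widehat{\one_\Omega}(y)$. Here $1-Q(\xi(y)^2)$ is the probability that a binomial variable with parameters $N$ and $p:=1-\xi(y)^2$ is at least $\tau N$. Put $s:=\min\{|y|,n-|y|\}$, so that $p\le4s/n$.

If $s\le\tau n/(8e)$, this probability is at most $(ep/\tau)^{\lceil\tau N\rceil}\le2^{-\tau N}$.

For larger $s$ we bound $\widehat{\one_\Omega}(y)$ instead. It is the sum of the coefficients of $z^i$, for $i\le\delta n$, in $(1+z)^{n-|y|}(1-z)^{|y|}$. Put $w:=\delta/(1-\delta)$ and $\zeta:=(1+w^2)/(1+w)^2<1$. On the circle $|z|=w$, this polynomial has modulus at most $(1+w)^n\zeta^s$. Cauchy's estimate gives
\[
|\widehat{\one_\Omega}(y)|\le(n+1)\,w^{-\delta n}(1+w)^n\zeta^s=(n+1)\,2^{h(\delta)n}\zeta^s.
\]

Altogether,
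\[
\|\widehat\varphi\|_\infty\le2^{h(\delta)n}\Bigl(\kappa^N+2^{-\tau N}+(n+1)\zeta^{\tau n/(8e)}+2^{-h(\delta)n}\Bigr).
\]
The constants $\kappa$, $\tau$ and $\zeta$ depend only on $\delta$, while $N=\lfloor\eta n/2\rfloor$ and $\eta<1$. So the bracket is at most $2^{-\gamma\eta n}$ for some $\gamma=\gamma(\delta)>0$ and all large $n$. This proves (iii). \qed

\end{document}
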